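\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\result}[2]{\par\medskip\noindent{\bf Result #1.} {\em #2}\par\medskip}

\begin{document}

\title{Quantum systems that emerge from information loss:\\ Global approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The range of 't~Hooft's quantization by information loss is determined for first-class constraints that are affine in the momenta and have a smooth reduced phase space. A Hamiltonian system with energy bounded below emerges if and only if it has a complete Lagrangian foliation on whose leaves the energy is constant. Three constraints always suffice, and a bound system with $n$ degrees of freedom needs at least $\min(n,3)$. The physical states are found without gauge fixing or global Darboux coordinates. As applications, the free particle and the oscillator of [Ann. Phys. {\bf 320} (2005) 468] are shown to be one system, potential wells in two or more Euclidean dimensions are excluded, and the exact positive spectrum of a chaotic particle on any closed hyperbolic manifold is obtained.
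\end{abstract}

\maketitle

\section{Introduction}

't~Hooft has proposed that quantum states are equivalence classes of states of a deterministic system that loses information~\cite{tH1,tH2}. In continuous time one starts from a Hamiltonian linear in the momenta. A constraint, the information loss condition, then supplies the missing lower bound on the energy.

Blasone, Jizba and Kleinert turned this proposal into a path integral, first by the Dirac-Bergmann method~\cite{BJK1} and then by that of Faddeev and Jackiw~\cite{FJ,BJK2}. Assuming global Darboux coordinates, they showed in Ref.~\cite{BJK2} that both methods give the same quantum system, with one degree of freedom fewer than the deterministic one. The known outputs of this and related constructions form a short list: the free particle, the harmonic oscillator, a free particle coupled to a Duffing oscillator, and the isotonic oscillator~\cite{BJV,BJK1,BJK2,BJSV}.

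In another direction, 't~Hooft~\cite{tH3} showed that the eigenvalues of any finite Hermitian matrix can be built into the limit cycles of a deterministic model, and Elze~\cite{Elze} extended this to commuting operators. These models take characteristic polynomials as input and do not produce a phase space or an action. The question of which actions can emerge appears to have remained open.

Here we answer it for any number of first-class constraints affine in the momenta, with no assumption of global Darboux coordinates. The main results are a necessary and sufficient condition for emergence (Result~B) and the sharp number of constraints required (Result~C). In particular, the single constraint of Ref.~\cite{BJK2} never yields a bound system with more than one degree of freedom, whereas two constraints already yield a chaotic one. The tools come from geometric quantization, foliation theory and dynamics, and are credited where they are used.

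Section~II sets up the scheme with several constraints. Section~III evaluates the path integral at fixed multipliers and identifies the physical states. The emergent systems are classified in Section~IV, and the constraints are counted in Section~V. Section~VI treats three examples, and Section~VII states the limits of the analysis. Two longer arguments are placed in Appendices~A and~B.

\section{'t~Hooft's scheme with several constraints}

All manifolds below are smooth, Hausdorff and second countable. The be-ables $q$ range over an $N$-dimensional manifold $Q$ and obey $\dot q=f(q)$, with solutions defined for all times. Their Hamiltonian is
\begin{equation}
H=f(q)\cdot p .
\end{equation}
Given a conserved $\rho(q)>0$, 't~Hooft writes $H=H_+-H_-$ with $H_\pm=(\rho\pm H)^2/4\rho$ and demands $H_-=0$~\cite{tH2}. Equivalently,
\begin{equation}
\phi=f(q)\cdot p-\rho(q)=0 . \label{one}
\end{equation}
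Because $\phi$ is affine in $p$, its gauge transformations move the be-ables without reference to the momenta. They therefore sort the be-ables into equivalence classes.

We keep this property and allow $k\ge1$ constraints,
\begin{equation}
\phi_j=v_j(q)\cdot p-\alpha(v_j)=0,\qquad j=1,\dots,k . \label{many}
\end{equation}
The $v_j$ form a local basis of a field $D$ of $k$-planes on $Q$, and $\alpha$ is a linear form on these planes. Let $C\subset T^*Q$ be the constraint surface and $\tau:C\to Q$ the projection. The fibers $C_q$ are affine spaces of dimension $n=N-k$. We require that
\begin{enumerate}
\item[(i)] the constraints be of first class,
\item[(ii)] $H$ be bounded below on $C$,
\item[(iii)] the flow of $H$ preserve $C$,
\item[(iv)] the gauge orbits in $C$ form a manifold $M$, the projection $\pi:C\to M$ being a submersion.
\end{enumerate}
Gauge orbits are connected by definition. Condition (iv) says that there is a reduced phase space on which to write a path integral.

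The brackets of the constraints are
\[
\{\phi_i,\phi_j\}=-[v_i,v_j]\cdot p+v_i\alpha(v_j)-v_j\alpha(v_i) .
\]
Hence (i) means that $D$ is tangent to a foliation and that $\alpha$ is closed along its leaves. These leaves are the equivalence classes of be-ables.

On each $C_q$ the function $H$ is affine, so by (ii) it is constant there. Thus $f$ lies in $D$, and
\begin{equation}
H=\rho(q)\ \mbox{ on } C,\qquad \rho\equiv\alpha(f) .
\end{equation}
So 't~Hooft's condition (\ref{one}) is always among the constraints. Since $H-\rho$ is of first class, (iii) is equivalent to $\{\rho,\phi_j\}=v_j\rho=0$. That is, $\rho$ is constant on each leaf.

The Faddeev-Jackiw reduction can now be written down. Choose local coordinates $q=(s,y)\in\R^k\times\R^n$ in which the leaves are $y=\mbox{const}$ and $\alpha=\partial_sS\cdot ds$. Then $C$ is given by $p_s=\partial_sS$. With $\eta=p_y-\partial_yS$ we have on $C$
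\begin{equation}
p\cdot dq-H\,dt=\eta\cdot dy-\rho(y)\,dt+dS . \label{normal}
\end{equation}
Gauge transformations change $s$ at fixed $(y,\eta)$. The latter are therefore local coordinates on $M$, in which the symplectic form and the Hamiltonian read
\begin{equation}
\omega=d\eta\wedge dy,\qquad h=\rho(y) . \label{red}
\end{equation}

We call a Hamiltonian system {\em emergent} if it is canonically equivalent to some $(M,\omega,h)$ obtained in this way. Near a point with $dh\neq0$, every Hamiltonian system has the form (\ref{red}). A local calculation thus cannot tell which system has emerged.

\section{Path integral and physical states}

We take wave functions of the form $\psi(s,y)|dy|^{1/2}$ and admit distributions, as is customary in geometric quantization~\cite{GQ}. The operators are
\begin{equation}
\hat H=-i\hbar f\cdot\partial_s,\qquad
\hat\phi_j=-i\hbar v_j\cdot\partial_s-\alpha(v_j) .
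\end{equation}
They are globally defined, because a change of chart multiplies $\psi$ by a factor independent of $s$. For $k=1$ and $f=\partial_s$ this is the usual symmetric ordering. By (i), $[\hat\phi_i,\hat\phi_j]$ is $-i\hbar$ times the constraint belonging to $[v_i,v_j]$, so there is no anomaly.

For fixed multipliers $\lambda^j(t)$, the path integral
\[
\int{\cal D}q\,{\cal D}p\,
\exp\left[\frac i\hbar\int dt\,(p\cdot\dot q-H-\lambda^j\phi_j)\right]
\]
stands for the evolution generated by the first-order operator $\hat H+\lambda^j\hat\phi_j$. It is evaluated exactly by the method of characteristics. Along $\dot q=f+\lambda^jv_j$ one has $\lambda^j\alpha(v_j)=\alpha(\dot q)-\rho$, and therefore
\begin{equation}
\psi(q(t),t)=\exp\left[\frac i\hbar\left(\int\alpha-\rho t\right)\right]\psi(q(0),0), \label{char}
\end{equation}
with the integral taken along the trajectory. The {\em physical states} are those whose evolution does not depend on the multipliers. They satisfy
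\begin{equation}
(-i\hbar\partial_v-\alpha(v))\psi=0\quad\mbox{for all } v\in D, \label{physQ}
\end{equation}
and on them $\hat H\psi=\rho\psi$.

To compare with the reduced system, consider the planes $P=d\pi(TC_q)$ in $M$. In a chart (\ref{red}) they are spanned by the $\partial/\partial\eta$, independently of $s$. They are therefore the same for all points of a gauge orbit, and define a Lagrangian foliation $P$ of $M$ with local leaves $y=\mbox{const}$. The reduced system is quantized with wave functions $\Psi(y,\eta)|dy|^{1/2}$ obeying
\begin{equation}
(-i\hbar\partial_v-\theta(v))\Psi=0\quad\mbox{for all } v\in P, \label{physM}
\end{equation}
where $d\theta=\omega$, and $h$ acts by multiplication.

Suppose that the original and reduced Lagrangians differ by the time derivative of a single-valued function $W$ on $C$,
\begin{equation}
p\cdot dq-\pi^*\theta=dW . \label{exact}
\end{equation}
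The foliations $D$ and $P$ pull back to the same foliation $y=\mbox{const}$ of $C$. Equations (\ref{physQ}) and (\ref{physM}) pull back to equations of the same type along it, with potentials $p\cdot dq$ and $\pi^*\theta$ respectively. The first potential vanishes on the fibers of $\tau$, and the second on the fibers of $\pi$. All these fibers are connected. Hence every solution of the first equation on $C$ descends to $Q$, and every solution of the second descends to $M$. By (\ref{exact}), the factor $e^{iW/\hbar}$ converts one equation into the other. This proves:

\result{A}{If (\ref{exact}) holds, then $\tau^*\psi=e^{iW/\hbar}\pi^*\Psi$ is a bijection between the physical states (\ref{physQ}) and the reduced states (\ref{physM}). It carries $\hat H$ into $h$.}

No gauge condition and no change of variables in a path integral were needed. Results of this type for group actions on cotangent bundles go back to Gotay~\cite{Gotay}. In our case the space of leaves need not be a manifold, which matters in Section~VI\,C.

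\section{Lagrangian foliation --- signature of emergence}

We first recall a construction of Weinstein~\cite{Wein}. Any Lagrangian foliation $P$ has {\em adapted} Darboux charts $(y,\eta)$, in which its leaves are $y=\mbox{const}$. Two such charts are locally related by
\begin{equation}
T(y,\eta)=\Big(g(y),\ (dg)^{-\top}\big(\eta+dS(y)\big)\Big) . \label{trans}
\end{equation}
This map is affine in $\eta$, so uniform motion along a straight line in a leaf has an invariant meaning. The foliation is {\em complete} if every such motion continues for all times. This is the analogue of Puk\'anszky's condition in the orbit method~\cite{DET}. Foliations whose leaf space is a manifold are treated in Ref.~\cite{FY}.

In an emergent system, $h$ is constant on the leaves of $P$ by (\ref{red}). Moreover $\eta$ is affine in $p$, so $\pi$ maps straight lines of $C_q$ to straight lines of a leaf. Every initial point and velocity in a leaf arises in this way, and lines in $C_q$ never end. Hence $P$ is complete.

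For the converse, let $P$ be any complete Lagrangian foliation. Let $P^0$ be the bundle of covectors $\xi\cdot dy$ annihilating $P$. Its total space carries the one-form $\beta=\xi\cdot dy$ and the vector field $\Xi=\xi\cdot\partial_\eta$, both invariant under (\ref{trans}). Completeness says that the flow $G_t$ of $\Xi$ exists for all $t$. We use the same symbols for forms on $M$ and their pullbacks to $P^0$. Then $\iota_\Xi\omega=\beta$ and ${\cal L}_\Xi\beta=0$, so that
\begin{equation}
G_t^*\omega=\omega+t\,d\beta . \label{flow}
\end{equation}
If $\omega=d\theta$, Cartan's formula shows in the same way that $G_t^*\theta-\theta-t\beta$ is exact.

This gives a simple deterministic model. Let $h$ be bounded below and constant on the leaves. Its Hamiltonian vector field $X_h$ then lies in $P$. Suppose that $\omega=d\theta$ with $\theta(X_h)\neq0$, and put
\begin{equation}
Q=M,\quad D=P,\quad \alpha=\theta|_P,\quad f=\frac{h}{\theta(X_h)}X_h . \label{model}
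\end{equation}
The flow of $f$ exists for all times if, for instance, the energy levels are compact. We have $\rho=h$ and $C=\theta+P^0\cong P^0$, with $p\cdot dq=\theta+\beta$.

Let $\pi$ be $G_1$ followed by the bundle projection. It is a fiber bundle with fiber $\R^n$, and $\pi^*\omega=d(p\cdot dq)$ by (\ref{flow}). Its fibers are therefore the gauge orbits. Since $G_1$ preserves $h$, the system $(M,\omega,h)$ emerges with $k=n$ constraints, and (\ref{exact}) holds.

The extra hypotheses in (\ref{model}) can be removed, and $k$ can be made independent of $n$. Appendix~A constructs, for every complete $P$, a model whose leaves are a surface times a line. Together with the necessity shown above, this gives:

\result{B}{A Hamiltonian system $(M,\omega,h)$ with $h$ bounded below is emergent if and only if $M$ has a complete Lagrangian foliation on whose leaves $h$ is constant. It then emerges from $n+3$ be-ables with three constraints. If $\omega=d\theta$, the model can be chosen to satisfy (\ref{exact}).}

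The affine form of the constraints is what makes this selective. Without any restriction on the constraints, essentially every symplectic manifold is a reduction of a flat phase space~\cite{GT}.

\section{Amount of information loss}

Call an emergent system {\em bound} if some level $h=E$ has a compact component $\Sigma$ on which $dh\ne0$. Neighboring levels then have the same property, so we may take $E\neq0$. Since $\pi$ and $\tau$ have connected fibers,
\[
C_\Sigma\equiv\pi^{-1}(\Sigma)=\tau^{-1}(Q_\Sigma),
\]
where $Q_\Sigma$ is a hypersurface in $Q$ on which $\rho=E$. We shall show that the leaves of $D$ cannot have too low a dimension. The method is to map a large sphere into a covering of one leaf while keeping antipodal points apart.

{\bf a)} {\em Unrolling a leaf.} Fix $q_0\in Q_\Sigma$ and let $L$ be its leaf. Identify $C_{q_0}$ with $\R^n$. The restriction of $\pi$ to it is an immersion $e:\R^n\to\Sigma$. Keeping $\eta$ fixed in each chart transports $C_{q_0}$ affinely along any path in $L$, and the transported points sweep out the gauge orbits.

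Let $F$ be the set of paths in $L$ starting at $q_0$, two paths being identified when they have the same endpoint and the same transport. It is a connected covering of $L$. For $x\in F$ let $\Phi_x:\R^n\to C$ be the transport, so that $\pi\circ\Phi_x=e$.

If $\Phi_x(z)=\Phi_{x'}(z)$, the affine map $\Phi_{x'}^{-1}\Phi_x$ fixes $z$ and preserves $e$. As $e$ is locally injective, this map is the identity, and $x=x'$. Consequently $(z,x)\mapsto(z,\Phi_x(z))$ is a bijective immersion between manifolds of equal dimension, and so a diffeomorphism
\begin{equation}
\R^n\times F\cong\{(z,c)\in\R^n\times C:\ e(z)=\pi(c)\} . \label{unroll}
\end{equation}

{\bf b)} {\em Using compactness.} Cover $\Sigma$ by the interiors of finitely many closed balls, each carrying a section $\sigma_i$ of $\pi$. If $m$ lies in two balls, $\sigma_i(m)$ and $\sigma_j(m)$ are joined by an arc in $\pi^{-1}(m)$. Because $\pi$ is a submersion, the arc can be displaced to all nearby fibers. By compactness, one compact set $B\subset C_\Sigma$ contains all the sections and such an arc for every $m,i,j$.

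Enlarge $B$ so that it remains compact and meets each $C_q$ in a convex set. Put $B_x=\Phi_x^{-1}(B)$, and define the {\em shadow} of a set $Z\subset\R^n$ by
\[
\sh(Z)=\{x\in F:\ B_x\cap Z\neq\emptyset\} .
\]
For each $z$ choose $x(z)\in F$ such that $\Phi_{x(z)}(z)$ lies on one of the sections. We need three facts.

First, if a path $\gamma$ joins $z$ to $z'$, then a path in $\sh(\gamma)$ joins $x(z)$ to $x(z')$. To obtain it, lift $e\circ\gamma$ piecewise by the sections, join the pieces by the arcs, and read off the $F$ component in (\ref{unroll}).

Second, when $x$ ranges over a compact subset of $F$, the sets $B_x$ stay in a bounded region. As the $B_x$ cover $\R^n$, the manifold $F$ is not compact. Also, the path in $F$ that belongs to an infinite ray eventually leaves every compact set.

Third, all the $B_x$ that meet the unit ball lie in one ball $|z|<R$. Indeed, for $z,z'\in B_x$ we have $de_z(z'-z)=d\pi_c(c'-c)$, with $c,c'\in B$ in the same fiber of $\tau$. The length of this vector is bounded independently of $x$, while $de_z$ is bounded below for $|z|\le1$.

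Now let $\Delta$ be a subset of the sphere $|z|=R$ with diameter less than $1$. Let
\[
\Delta^-=\{-tz':\ z'\in\Delta,\ t\geq1\}
\]
be the outward cone over its antipode. The segment from $z\in\Delta$ to $-tz'\in\Delta^-$ contains the point $t(z-z')/(t+1)$ of the unit ball. By convexity and the third fact, no $B_x$ contains both ends. Thus
\begin{equation}
\sh(\Delta)\cap\sh(\Delta^-)=\emptyset . \label{apart}
\end{equation}
This remains true if $R$ is increased.

{\bf c)} {\em One constraint.} Suppose $k=1$ and $n\ge2$. Then $F\cong\R$. Divide a great circle of the sphere into arcs of diameter less than $1$, symmetrically under $z\mapsto-z$. Send each vertex $z$ to $x(z)$ and each arc to a path in its shadow. By (\ref{apart}), the resulting continuous map $S^1\to\R$ takes different values at every pair of antipodal points. This contradicts the intermediate value theorem.

{\bf d)} {\em Two constraints.} Suppose $k=2$ and $n\geq3$. On the universal covering $\tilde L$ we have $\alpha=dS$. The flow of $f$ exists for all times and changes $S$ at the constant rate $E\neq0$. Hence $\tilde L\cong S^{-1}(0)\times\R$, and $S^{-1}(0)$ is a line.

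Deck transformations shift $S$ by constants. Those with zero shift act freely and properly discontinuously on this line, and so form a cyclic group. Therefore $\pi_1(L)$ is solvable, and so is its subgroup $\pi_1(F)$. The fundamental group of a noncompact surface is free, so $\pi_1(F)$ is cyclic. It follows that $F$ is a plane, a cylinder or a M\"obius band.

Outside a compact set $K$, the surface $F$ thus consists of one or two copies of the exterior of a disc in $\R^2$. Take $R$ so large that the shadow of $\{|z|\ge R\}$ misses $K$. Triangulate a great two-sphere of radius $R$ symmetrically, with triangles of diameter less than $1$. Define a map $u$ on the vertices and edges as in {\bf c)}. Its image is connected, so it lies in one of the copies, which we regard as a subset of $\R^2$.

For a triangle $\Delta$, the {\em hull} of the loop $u(\partial\Delta)$ is the union of the loop with the bounded components of its complement. The opposite loop $u(-\partial\Delta)$ is joined to infinity within $\sh(\Delta^-)$, by the path belonging to the outward ray from a vertex. By (\ref{apart}) it therefore lies outside that hull. The same holds with $\Delta$ and $-\Delta$ exchanged.

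The first hull is connected and misses the second loop. It therefore lies in one complementary component of that loop, which must be the unbounded one. So the two hulls are disjoint.

A plane loop can be contracted within any neighborhood of its hull. We can thus extend $u$ over the triangles so that $u(\Delta)\cap u(-\Delta)=\emptyset$ for all $\Delta$. This contradicts the Borsuk-Ulam theorem, by which every continuous map $S^2\to\R^2$ identifies two antipodal points. We have proved:

\result{C}{Every bound emergent system with $n$ degrees of freedom has $k\ge\min(n,3)$.}

By Result~B, the least number of be-ables is then exactly $n+3$ for every such system with $n\ge3$. For $n=1$ and $n=2$ the bound is attained in Section~VI.

For $n>3$, three constraints suffice only because the gauge orbits may be complicated. Suppose that $C_\Sigma\to\Sigma$ is a fiber bundle whose fiber has finite-dimensional homology mod $2$, with top degree $d$. Pass to a finite covering of $\Sigma$ over which this homology is constant. In the Serre spectral sequence the corner term $E^2_{2n-1,d}$ is then nonzero and survives. The corresponding covering of $C_\Sigma$ thus has homology in degree $2n-1+d$. But it is homotopy equivalent to a covering of $Q_\Sigma$, whose dimension is $n+k-1$. Hence
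\begin{equation}
k\ge n+d . \label{tame}
\end{equation}
This applies whenever the constraints generate a free and proper action of a connected Lie group, with $d$ the dimension of a maximal compact subgroup. At least half of the be-ables are then lost. The model (\ref{model}) attains (\ref{tame}) with $d=0$.

\section{Examples and obstructions}

\subsection{Planar rotor}

The model of Ref.~\cite{BJK2} has $H=xp_y-yp_x$ and $\rho=a_1(x^2+y^2)$ with $a_1>0$. We remove the origin, where $f$ vanishes, and use polar coordinates. The constraint is $p_\vartheta=a_1r^2$. With $S=a_1r^2\vartheta$, Eq.~(\ref{normal}) gives the canonical pair
\begin{equation}
p_\zeta=r,\qquad \zeta=-\eta=2a_1r\vartheta-p_r,
\end{equation}
and $h=a_1p_\zeta^2$. Up to the origin of $\vartheta$, these are the free-particle variables of Ref.~\cite{BJK2}.

However, $\zeta$ is defined only modulo $4\pi a_1p_\zeta$. The true reduced phase space has the action $I=a_1r^2>0$ and the angle $\zeta/(2a_1r)$, with $h=I$. It is that of the oscillator of unit frequency, with the rest point removed. The two examples of Ref.~\cite{BJK2} are thus one system, and the free particle describes its universal covering.

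The difference is visible in the amplitude. Integrating (\ref{char}) over the constant mode of the multiplier gives the kernel of $e^{-i\hat Ht/\hbar}\delta(\hat H-\rho)$. With respect to $dr\,d\vartheta$ it is $e^{-i\rho t/\hbar}\delta(r_2-r_1)$ times
\[
\sum_{w\in\mathbb Z}\frac{e^{i\rho(\vartheta_2-\vartheta_1+2\pi w)/\hbar}}{2\pi\hbar}
=\sum_{\ell\ge1}\delta(\rho-\ell\hbar)\,\frac{e^{i\ell(\vartheta_2-\vartheta_1)}}{2\pi},
\]
by Poisson summation. A single winding number $w$ gives a continuous spectrum. The full sum gives the ladder $E=\ell\hbar$, without a zero-point term in the present ordering.

More generally, an integrable system with energy bounded below is emergent on any domain of action-angle variables, with $P$ formed by the tori.

\subsection{Particle in a potential}

Let $h=|p|^2/2+V(x)$, with smooth $V$, on a connected Riemannian manifold $X$ of dimension $n\ge2$. Let $\Sigma$ be a compact component of a regular level $h=E$, with Liouville measure $\nu$ and projection $\Omega\subset X$. Suppose that a neighborhood of $\Sigma$ is equivalent to an open part of an emergent system.

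By Result~B, $\Sigma$ then carries a field $P$ of Lagrangian planes containing $X_h$. This field is invariant under the flow, since $X_h$ is tangent to its leaves. Appendix~B shows that almost everywhere $P$ is a graph $\delta p=U\delta x$, with $U$ symmetric and square integrable, and that
\begin{equation}
\int_\Sigma\left[{\rm tr}\,U^2+{\rm Ric}(p,p)+\nabla^2V\right]d\nu=0 . \label{hopf}
\end{equation}
In addition, $X_h=(p,-\nabla V)\in P$ gives
\begin{equation}
Up=-\nabla V . \label{Up}
\end{equation}

First let ${\rm Ric}\ge0$. The last term in (\ref{hopf}) is a positive multiple of $\int_\Omega(E-V)^{c}\,\nabla^2V$, with $c=(n-2)/2$. On the part $\Omega_\delta$ where $V\le E-\delta$, with $\delta>0$ small, partial integration turns this into
\[
\delta^{c}\int_{\partial\Omega_\delta}|\nabla V|
+c\int_{\Omega_\delta}(E-V)^{c-1}|\nabla V|^2\ge0 .
\]
Letting $\delta\to0$, we see that all three terms in (\ref{hopf}) have nonnegative integrals. Hence $U=0$, and $\nabla V=0$ on $\Omega$ by (\ref{Up}). At a boundary point of $\Omega$ regularity would require $\nabla V\ne0$, so $\Omega=X$ is closed. Finally, $U=0$ in the linearized equations (\ref{jac}) forces the curvature to vanish.

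Next let $n=2$, with any metric $g$. If $\Omega$ had a boundary, $\nu$ would have a smooth positive density near $p=0$ in the coordinates formed by $p\in\R^2$ and the position along $\partial\Omega$. Then ${\rm tr}\,U^2\ge|\nabla V|^2/|p|^2$ would not be integrable. So $X$ is closed and $E>\max V$, and the trajectories are the geodesics of the Jacobi metric $(E-V)g$.

Gomes and Ruggiero~\cite{GR} proved the following. If the unit tangent bundle of a closed orientable surface has a $C^3$ foliation of codimension one whose leaves are invariant under the geodesic flow, then the curvature is a nonpositive constant. We apply this to $P$, passing to the orientable double covering if necessary. The Jacobi metric then has constant curvature $K_E\le0$, for all $E$ in an interval. In terms of the curvature $K_g$ of $g$,
\[
K_g+\frac{\nabla^2V}{2(E-V)}+\frac{|\nabla V|^2}{2(E-V)^2}=K_E\,(E-V) .
\]
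By the Gauss-Bonnet theorem, $K_E=2\pi\chi(X)/\int_X(E-V)$. At fixed $x$ both sides are therefore rational in $E$, and the right side has no double pole. Hence $\nabla V=0$, and $K_g$ is a nonpositive constant.

\result{D}{Suppose that a neighborhood of a compact regular energy surface of $|p|^2/2+V$, with $n\geq2$, is part of an emergent system. If ${\rm Ric}\geq0$, then $X$ is closed and flat. If $n=2$, then $X$ is closed with constant nonpositive curvature. In both cases $V$ is constant.}

In particular, no smooth potential well in $\R^n$ with $n\geq2$ emerges, whatever the number of be-ables and constraints. This includes integrable wells, which emerge only after their singular tori are removed.

The remaining cases do occur, on the phase space $p\neq0$. For flat $X$ one takes $y=p$ and $\eta=-x$ in (\ref{model}). Negative curvature is treated next, and this completes the classification for particles on surfaces.

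\subsection{Chaotic particle}

Let $X=\Gamma\backslash\mathbb H^n$ be a closed manifold of curvature $-1$, with $n\geq2$. Let $M$ be $T^*X$ without $p=0$, and put $\theta=p\cdot dx$, $\kappa=|p|$ and $h=\kappa^2/2m$. In the ball model define
\[
{\cal B}(x,b)=\ln\frac{1-|x|^2}{|x-b|^2},\qquad b\in S^{n-1} .
\]
Every $p\neq0$ can be written uniquely as $\kappa\,d_x{\cal B}(x,b)$, where $b$ is the forward endpoint of its geodesic. The sets $(\kappa,b)=\mbox{const}$ are graphs of exact one-forms, and so form a Lagrangian foliation $P$. It descends to $M$, because for $\gamma\in\Gamma$
\begin{equation}
{\cal B}(\gamma x,\gamma b)={\cal B}(x,b)-\ln|\gamma'(b)| . \label{coc}
\end{equation}

Adapted coordinates are $y=(\kappa,b)$ and $\eta=-({\cal B},\kappa\partial_b{\cal B})$. To check completeness, pass to the half-space model $x=(z,t)$, which changes the chart by a map (\ref{trans}). There
\[
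\left(\tfrac12\partial_b{\cal B},\,e^{\cal B}\right)=\frac{(z-b,\,t)}{|z-b|^2+t^2} .
\]
This inversion maps the half-space onto itself. Hence $x\mapsto\eta$ is a diffeomorphism of each leaf in the covering onto $\R^n$, and $P$ is complete.

The model (\ref{model}) now applies, with $f=X_h/2$. The be-ables follow the geodesic flow. Two of them are equivalent when their trajectories merge asymptotically, up to a shift in time. This is information loss in 't~Hooft's original sense.

On the covering, the general solution of (\ref{physQ}) is
\begin{equation}
\psi=e^{i\kappa{\cal B}(x,b)/\hbar}\,u(\kappa,b)\,|d\kappa\,db|^{1/2}, \label{sol}
\end{equation}
with $u$ a distribution. Put $\varsigma=(n-1)/2+i\kappa/\hbar$. By (\ref{coc}), $\psi$ is invariant under $\Gamma$ exactly when
\begin{equation}
u(\kappa,\gamma b)\,|\gamma'(b)|^{\,n-1-\varsigma}=u(\kappa,b) . \label{equi}
\end{equation}

We use the following known theorem~\cite{Poisson}. For ${\rm Re}\,\varsigma=(n-1)/2$, the Poisson transform $T\mapsto\int e^{\varsigma{\cal B}(x,b)}T(b)\,db$ is a bijection from the distributions on $S^{n-1}$ onto the solutions of $-\nabla^2{\cal F}=\varsigma(n-1-\varsigma){\cal F}$ on $\mathbb H^n$ that grow at most exponentially with distance.

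Let ${\cal F}(\kappa,x)$ be the transform of $u$. It determines $u$, even though $u$ is a distribution in $\kappa$ too. Indeed, the transform multiplies each spherical-harmonic coefficient of $u$ by a smooth function of $\kappa$ and $|x|$. By the theorem, for each $\kappa$ this function is nonzero at some $|x|$.

Equations (\ref{coc}) and (\ref{equi}) make ${\cal F}$ invariant under $\Gamma$. Expand it in orthonormal eigenfunctions on $X$, with $-\nabla^2e_j=\Lambda_je_j$. The coefficients obey
\[
\left[\Lambda_j-\frac{(n-1)^2}{4}-\frac{\kappa^2}{\hbar^2}\right]{\cal F}_j(\kappa)=0 .
\]
For $\kappa>0$ the bracket has at most one zero $\kappa_j$, and it is simple. So ${\cal F}_j$ is a multiple of $\delta(\kappa-\kappa_j)$, and vanishes if there is no zero.

Conversely, suppose the zero exists. Since $e_j$ is bounded, it is the transform of a unique $T_j$. Uniqueness and the invariance of $e_j$ imply that $u=\delta(\kappa-\kappa_j)T_j(b)$ satisfies (\ref{equi}). The physical states of bounded energy are thus the finite combinations of these states, and the $L^2$ product of the $e_j$ makes $\hat H$ symmetric on them.

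\result{E}{The physical Hamiltonian of this model is the strictly positive part of
\[
\frac{\hbar^2}{2m}\left[-\nabla^2-\frac{(n-1)^2}{4}\right]
\]
on $L^2(X)$, with exact eigenvalues and multiplicities. By Results A--C, the system emerges with $\min(n,3)$ constraints and with no fewer.}

The finitely many levels with $\Lambda_j\le(n-1)^2/4$ are absent, as positivity of $\rho$ demands.

The link between Laplace eigenfunctions and distributions invariant along horocycles is classical~\cite{Gui}. It underlies the computation of Ruelle resonances in Ref.~\cite{DFG} and Faure's account of quantum dynamics emerging from classical chaos~\cite{Faure}. What is added here is that these distributions exhaust the physical states of a 't~Hooft model, together with the least number of constraints such a model can have.

\section{Summary}

Reference~\cite{BJK2} derived a reduced path integral for one constraint under the assumption of global Darboux coordinates. We have identified the constrained and reduced quantum theories without that assumption, and characterized all the systems that can result. The condition is a complete Lagrangian foliation tangent to the energy levels. Three constraints are always enough. A bound system obtained from one or two constraints has at most one or two degrees of freedom, respectively.

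The scheme turns out to reach chaotic motion on hyperbolic manifolds, with its exact spectrum, but no Euclidean potential well in two or more dimensions.

The negative results rest on the hypotheses of Section~II. They do not cover singular reduced spaces, second-class constraints other than gauge conditions, or approximate emergence. Nor do they cover a momentum-dependent $\rho$. With that freedom any Hamiltonian $h(y,p_y)$ arises trivially from $f=\partial_s$ and $\rho=h$, but the gauge orbits no longer define classes of be-ables. Finally, the results concern the emergent phase space and action. A list of energy levels alone can be imitated by a model with a different phase space, as in Ref.~\cite{tH3}.

\section*{Appendix A}

We construct the model with three constraints needed for Result~B. The device of attaching one handle for each local map is borrowed from foliation theory, where it serves to realize prescribed holonomy.

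{\bf a)} {\em Presenting $M$ as a quotient.} Cover $M$ by countably many adapted charts, each the product of a ball in $y$ and a ball around $\eta=0$. Let $Y$ be the disjoint union of the $y$-balls. Define $\Pi:T^*Y\to M$ by following, for unit time, the straight line that leaves $(y,0)$ with velocity $\eta$.

Since $\omega$ vanishes on $\eta=0$, Eq.~(\ref{flow}) gives $\Pi^*\omega=d\eta\wedge dy$. Thus $\Pi$ is a surjective local canonical map that sends fibers into leaves. Its local inverses are adapted charts, so it sends straight lines to straight lines. Also, $h\circ\Pi$ is a function $\rho(y)$.

Suppose that $\Pi(z)=\Pi(z')$. Composing $\Pi$ with a local inverse gives a map $T$ of the form (\ref{trans}), with $T(z)=z'$ and $\Pi\circ T=\Pi$ near $z$. The formula (\ref{trans}) defines $T$ on all of $T^*O$ for a small ball $O\subset Y$. The equality $\Pi\circ T=\Pi$ extends there too, because a straight line is determined by its initial point and velocity.

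The graphs of these maps form an open cover of the second countable manifold $\{(z,z'):\Pi(z)=\Pi(z')\}$. Hence countably many of them cover it. Call them $T_i$, with data $(O_i,g_i,S_i)$, $i=1,2,\dots$

{\bf b)} {\em The be-ables.} Take a base piece and one strip for each $i$,
\begin{align*}
Q_0&=\{(y,u,w):\ y\in Y,\ u\in\R,\ w<0\},\\
Q_i&=\{(y,u,w):\ y\in O_i,\ 0<u<1,\ w\in\R\} .
\end{align*}
Glue the two ends of $Q_i$ into $Q_0$ by
\[
(y,u,w)\sim
\begin{cases}
(y,\ 4i+u,\ w), & w<0,\\
(g_i(y),\ 4i+2+u,\ 1-w), & w>1 .
\end{cases}
\]
All the ends are glued onto disjoint open sets. The resulting space $Q'$ is second countable and locally Euclidean.

It is also Hausdorff. Different strips are disjoint, and each piece embeds as an open set. It remains to separate a point of $Q_0$ at height $w_0<0$ from a point of $Q_i$ with $0\le w\le1$. This is done by the open sets $w<w_0/2$ in $Q_0$ and $w_0/2<w<1-w_0/2$ in $Q_i$.

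Put $Q=Q'\times\R$, with last coordinate $s$. Let $D$ be tangent to $y=\mbox{const}$, so that $k=3$. Choose a smooth step function $\chi(w)$ equal to $0$ for $w\le1/3$ and to $1$ for $w\ge2/3$. Define
\[
f=\rho(y)\,\partial_s,\qquad
\alpha=\begin{cases}
ds &\mbox{on } Q_0,\\
ds+S_i(y)\chi'(w)\,dw&\mbox{on } Q_i .
\end{cases}
\]
These definitions agree on the overlaps, since $\rho\circ g_i=\rho$. The form $\alpha$ is closed along the leaves, the flow of $f$ exists for all times, and $\alpha(f)=\rho$. Conditions (i)--(iii) therefore hold.

{\bf c)} {\em The reduction.} On $C$ define $\pi=\Pi(y,\eta)$, where $\eta=p_y$ over $Q_0$ and $\eta=p_y-\chi\,dS_i$ over $Q_i$. The definitions agree for $w<0$. They agree for $w>1$ because $\Pi\circ T_i=\Pi$. By (\ref{normal}), $\pi$ is a surjective submersion with $\pi^*\omega=d(p\cdot dq)$ and $h\circ\pi=H$.

Apart from the $s$ direction, the fiber $\pi^{-1}(m)$ consists of one half-plane for each $z\in\Pi^{-1}(m)$, with strips joining the half-planes of $z$ and $T_i(z)$. By {\bf a)}, any two of these half-planes are joined. The fibers are thus connected and coincide with the gauge orbits. This proves (iv), and the reduced system is $(M,\omega,h)$ with the given foliation.

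{\bf d)} {\em The phases.} Let $\omega=d\theta$. The components of $T^*Y$ are contractible, so $\Pi^*\theta=\eta\cdot dy+dW_0$ for some function $W_0$. From $\Pi\circ T_i=\Pi$ and $T_i^*(\eta\cdot dy)=\eta\cdot dy+dS_i$ it follows that $S_i+W_0\circ T_i-W_0$ is constant. We make it zero by adding a constant to $S_i$, which leaves $T_i$ unchanged. The functions $s-W_0$ over $Q_0$ and $s+\chi S_i-W_0$ over $Q_i$ then fit together into a function $W$ satisfying (\ref{exact}).

\section*{Appendix B}

We derive (\ref{hopf}). The identity is of Hopf's type~\cite{Hopf}, and the use of the Maslov class to control invariant Lagrangian planes is due to Ma\~n\'e and to later work on convex Hamiltonians~\cite{Mane}. We include a proof that allows for turning points.

{\bf a)} We claim that every closed one-form $\mu$ on $\Sigma$ satisfies
\begin{equation}
\int_\Sigma\mu(X_h)\,d\nu=0 . \label{zero}
\end{equation}
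For $n\ge2$ the momentum spheres are connected, so time reversal ${\cal R}:p\mapsto-p$ preserves $\Sigma$. The set $p=0$ has codimension $n$ in $\Sigma$, so any loop can be moved off it.

Along the loop traversed twice, the bundle of directions orthogonal to $p$ is orientable and hence trivial. Choose a section $p'$ of it with $|p'|=|p|$. Then $p\cos\varphi+p'\sin\varphi$, for $0\le\varphi\le\pi$, deforms the doubled loop into its image under ${\cal R}$. Thus ${\cal R}^*\mu-\mu$ is exact.

Exact forms do not contribute to the integral (\ref{zero}), since the flow preserves $\nu$. On the other hand, ${\cal R}$ preserves $\nu$ and reverses $X_h$. The integral therefore equals its own negative.

{\bf b)} In a parallel orthonormal frame along a trajectory, the linearized equations are
\begin{equation}
\delta\dot x=\delta p,\qquad \delta\dot p=-{\cal K}\,\delta x . \label{jac}
\end{equation}
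Here ${\cal K}$ is the sum of the curvature operator ${\rm Riem}(\cdot,p)p$ and the Hessian of $V$. Its trace is ${\rm Ric}(p,p)+\nabla^2V$.

Write a basis of $P$ as the columns of a pair of $n\times n$ matrices $(A_x,A_p)$. Since $P$ is Lagrangian, at any one point we can choose the frame and basis so that $A_x={\rm diag}(\cos\varphi_j)$ and $A_p={\rm diag}(\sin\varphi_j)$. Hence $\det(A_x+i\epsilon A_p)\ne0$ for $\epsilon>0$. Its argument modulo $\pi$ does not depend on these choices, so
\[
\mu_\epsilon=d\arg\det(A_x+i\epsilon A_p)
\]
is a closed one-form on $\Sigma$.

As $P$ is invariant, we may transport its basis by (\ref{jac}). With $u_j=\tan\varphi_j\in\R\cup\{\infty\}$, this gives
\[
\mu_\epsilon(X_h)=-\epsilon\sum_j\frac{u_j^2+{\cal K}_{jj}}{1+\epsilon^2u_j^2} .
\]
Equation (\ref{zero}) now yields
\[
\int_\Sigma\sum_j\frac{u_j^2}{1+\epsilon^2u_j^2}\,d\nu
=-\int_\Sigma\sum_j\frac{{\cal K}_{jj}}{1+\epsilon^2u_j^2}\,d\nu .
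\]
The right side is bounded uniformly in $\epsilon$. By monotone convergence as $\epsilon\to0$, the sum $\sum_ju_j^2$ is integrable, and so finite almost everywhere. Where it is finite, $P$ is the graph of $U={\rm diag}(u_j)$. Dominated convergence on the right side then gives (\ref{hopf}).

\begin{thebibliography}{99}

\bibitem{tH1} G.~'t~Hooft, Class. Quantum Grav. {\bf 16}, 3263 (1999).

\bibitem{tH2} G.~'t~Hooft, {\em Determinism and dissipation in quantum gravity}, hep-th/0003005.

\bibitem{BJK1} M.~Blasone, P.~Jizba and H.~Kleinert, Phys. Rev. A {\bf 71}, 052507 (2005).

\bibitem{FJ} L.~Faddeev and R.~Jackiw, Phys. Rev. Lett. {\bf 60}, 1692 (1988).

\bibitem{BJK2} M.~Blasone, P.~Jizba and H.~Kleinert, Ann. Phys. {\bf 320}, 468 (2005), quant-ph/0504200.

\bibitem{BJV} M.~Blasone, P.~Jizba and G.~Vitiello, Phys. Lett. A {\bf 287}, 205 (2001).

\bibitem{BJSV} M.~Blasone, P.~Jizba, F.~Scardigli and G.~Vitiello, {\em Dissipation and quantization for composite systems}, arXiv:0905.4078.

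\bibitem{tH3} G.~'t~Hooft, {\em Emergent quantum mechanics and emergent symmetries}, arXiv:0707.4568.

\bibitem{Elze} H.-T.~Elze, arXiv:0710.2765.

\bibitem{GQ} J.~\'Sniatycki, {\em Geometric Quantization and Quantum Mechanics} (Springer, 1980); N.~M.~J.~Woodhouse, {\em Geometric Quantization}, 2nd ed. (Oxford, 1992).

\bibitem{Gotay} M.~J.~Gotay, J. Math. Phys. {\bf 27}, 2051 (1986).

\bibitem{Wein} A.~Weinstein, Adv. Math. {\bf 6}, 329 (1971).

\bibitem{DET} C.~Duval, J.~Elhadad and G.~M.~Tuynman, J. Diff. Geom. {\bf 36}, 331 (1992).

\bibitem{FY} M.~Forger and S.~Z.~Yepes, {\em Lagrangian distributions and connections in symplectic geometry}, arXiv:1202.5054.

\bibitem{GT} M.~J.~Gotay and G.~M.~Tuynman, Lett. Math. Phys. {\bf 18}, 55 (1989).

\bibitem{GR} J.~Barbosa Gomes and R.~O.~Ruggiero, Proc. Amer. Math. Soc. {\bf 135}, 507 (2007).

\bibitem{Poisson} S.~Helgason, Adv. Math. {\bf 5}, 1 (1970); T.~Oshima and J.~Sekiguchi, Invent. Math. {\bf 57}, 1 (1980); E.~P.~van den Ban and H.~Schlichtkrull, J. Reine Angew. Math. {\bf 380}, 108 (1987).

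\bibitem{Gui} V.~Guillemin, Duke Math. J. {\bf 44}, 485 (1977); L.~Flaminio and G.~Forni, Duke Math. J. {\bf 119}, 465 (2003).

\bibitem{DFG} S.~Dyatlov, F.~Faure and C.~Guillarmou, Anal. PDE {\bf 8}, 923 (2015), arXiv:1403.0256.

\bibitem{Faure} F.~Faure, {\em Can quantum dynamics emerge from classical chaos?}, arXiv:2510.25307.

\bibitem{Hopf} E.~Hopf, Proc. Natl. Acad. Sci. USA {\bf 34}, 47 (1948); for potentials, A.~Knauf, Nonlinearity {\bf 3}, 961 (1990).

\bibitem{Mane} R.~Ma\~n\'e, {\em On a theorem of Klingenberg}, in {\em Dynamical Systems and Bifurcation Theory} (Longman, 1987); G.~P.~Paternain and M.~Paternain, Math. Z. {\bf 217}, 367 (1994); G.~Contreras, J.-M.~Gambaudo, R.~Iturriaga and G.~P.~Paternain, Ergod. Th. Dynam. Sys. {\bf 23}, 1415 (2003).

\end{thebibliography}

\end{document}
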